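\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{}[section]
\newtheorem{lemma}[theorem]{}
\newcommand{\dd}{\hbox{-}}
\newcommand{\cc}{\hbox{-}\cdots\hbox{-}}
\newcommand{\sm}{\setminus}

\title{A simple algorithm to detect an induced net subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em net} is obtained from a triangle by attaching a pendant vertex to each of its three
vertices. Chudnovsky, Seymour and Trotignon proved that an induced subdivision of a net in an
$n$-vertex graph can be found in time $O(n^{16})$. We give a short, self-contained proof of their
theorem, which also lowers the running time to $O(n^9)$. Instead of studying a smallest subdivision
of a net, we study a smallest tree that joins its three pendant vertices.
\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges, and $n$ denotes the number of vertices of the
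input graph. Let $H$ be an induced cycle of a graph $G$, possibly a triangle. A \emph{tuft for $H$
at $a$} is a vertex outside $H$ whose only neighbour in $H$ is $a$, and a \emph{tufting} for $H$
consists of three pairwise non-adjacent tufts at three different vertices. The subgraph induced on
$H$ and a tufting is called a \emph{doily} of $G$; it is a \emph{net} when $H$ is a triangle. Every
doily is a subdivision of a net, and every subdivision of a net can be cut down to a doily by
shortening its pendant paths. So to detect an induced subdivision of a net is the same as to detect
a doily.

The complexity of detecting an induced subdivision of a fixed graph depends on that graph in a way
that is not yet understood. L\'ev\^eque, Lin, Maffray and Trotignon~\cite{LLMT} found the first
NP-complete cases, and Aboulker, Bonnet, Picavet and Trotignon~\cite{ABPT} found one with maximum
degree three. Polynomial-time algorithms are known for, among others,
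\begin{itemize}
\item $K_{2,3}$, by the three-in-a-tree algorithm of Chudnovsky and Seymour~\cite{CS};
\item $K_4$, by a theorem of Le~\cite{Le};
\item a disjoint union of triangles, by a theorem of Nguyen, Scott and Seymour~\cite{NSS};
\item the net, for which Chudnovsky, Seymour and Trotignon~\cite{CST} gave an algorithm that finds a
doily, if there is one, in time $O(n^{16})$.
\end{itemize}
Our purpose is to give a simpler proof of the last result. We obtain it with a smaller exponent:

\begin{theorem}\label{main}
Given a graph $G$, one can in time $O(n^9)$ either find a doily of $G$ or determine that there is
none.
\end{theorem}

The only earlier proof that we know is the one in~\cite{CST}. It considers a smallest doily, and the
vertices with neighbours in all three arcs of its cycle. The neighbours of such a vertex can be
spread all round the cycle, and it takes six lemmas and a thirteen-step extremal argument to show
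that these vertices disappear when the centres of certain star cutsets are deleted. A double
induction then shows that the arcs can be replaced by shortest paths.

We need neither of these two parts. We guess the three tufts and consider a smallest connected
induced subgraph containing them, which turns out to be a tree with three legs. The only vertices
that attach to this tree in a troublesome way have exactly three neighbours in it, all within
distance two of its centre. It then follows quickly that either some path between two legs yields a
doily, or a vertex at or next to the centre can safely be deleted.

Several ingredients come from earlier work. The closest in method is Le's algorithm for
$K_4$~\cite{Le}, which has the same overall scheme: compute a smallest connected subgraph containing
three given vertices, look for a suitable path between two of its legs, and failing that, delete its
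centre and start again. From~\cite{CST} we take the terminology above, the exclusion of small doilies
by enumeration, the guessing of the tufts, and the idea that a vertex whose neighbourhood separates
the tufts can be discarded. No result of either paper is used in the proofs. It is remarked
in~\cite{CST} that the algorithm there can be adapted to return a smallest doily; we make no such
claim for ours.

\section{Outline of the algorithm}

A doily is \emph{small} if it has at most nine vertices, that is, if its cycle has length at most
six. A \emph{frame} in $G$ is a six-tuple $F=(a_1,a_2,a_3,b_1,b_2,b_3)$ of distinct vertices such
that for $i=1,2,3$, the vertex $b_i$ has degree one in $G$ and is adjacent to $a_i$. We also write
$F$ for the set of these six vertices. An \emph{$F$-cycle} is an induced cycle that contains
$a_1,a_2,a_3$. Note that $b_1,b_2,b_3$ form a tufting for every $F$-cycle. Our algorithm consists of
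repeated calls to the following subroutine.

\begin{lemma}\label{step}
Given a graph $G$ with no small doily and a frame $F$ in $G$, one can in time $O(n^2)$ either
\begin{itemize}
\item find a doily of $G$; or
\item find a vertex $z\notin F$ that belongs to no $F$-cycle; or
\item determine that there is no $F$-cycle.
\end{itemize}
\end{lemma}

The doily in the first outcome need not contain $F$. We prove \ref{step} in
Section~\ref{sec:bridges}, after describing in Section~\ref{sec:connectors} how vertices attach to a
smallest tree through $b_1,b_2,b_3$. First let us deduce the theorem.

\subsection*{Proof of \ref{main}}

Step~1: examine every set of at most nine vertices, and if one induces a doily, output it and stop.

Step~2: do the following for each six-tuple $F=(a_1,a_2,a_3,b_1,b_2,b_3)$ of distinct vertices such
that for $i=1,2,3$, $a_i$ is the unique neighbour of $b_i$ in $F$. Let $G'$ be obtained from $G$ by
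deleting, for each $i$, all neighbours of $b_i$ other than $a_i$; thus $F$ is a frame in $G'$. Apply
\ref{step} to $G'$ and $F$. For as long as it returns a vertex $z$, delete $z$ from $G'$ and apply it
again. If it returns a doily, output that doily and stop; and if it reports that there is no
$F$-cycle, pass to the next six-tuple. When no six-tuple is left, report that $G$ has no doily.

Step~1 takes time $O(n^9)$. In Step~2 there are at most $n^6$ six-tuples, and at most $n$ calls to
\ref{step} for each, so this also takes time $O(n^9)$.

Since $G'$ is always an induced subgraph of $G$, it has no small doily, and any doily found in it is
a doily of $G$. Now suppose that $G$ has a doily, with cycle $H$ and tufts $b_1,b_2,b_3$ at
$a_1,a_2,a_3$. Unless a doily is found earlier, the algorithm reaches the six-tuple
$F=(a_1,a_2,a_3,b_1,b_2,b_3)$. Initially $H$ is an $F$-cycle of $G'$, and no deletion removes a
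vertex of $H$. Hence the third outcome of \ref{step} never occurs for this $F$, and a doily is
output. This proves \ref{main}.\hfill$\Box$

\section{Minimum connectors}\label{sec:connectors}

For the rest of the paper, $G$ is a graph with no small doily, and $F=(a_1,a_2,a_3,b_1,b_2,b_3)$ is a
frame in $G$. Thus, exhibiting a tufting for an induced cycle of length at most six gives a
contradiction.

A \emph{connector} is a connected induced subgraph of $G$ that contains $b_1,b_2,b_3$ (and therefore
$a_1,a_2,a_3$); it is \emph{minimum} if no connector has fewer vertices. A \emph{tripod} is a
subgraph of $G$, not necessarily induced, that is a tree whose leaves are precisely $b_1,b_2,b_3$.
Since $b_1,b_2,b_3$ have degree one, pruning a spanning tree of any connector gives a tripod.

We use the following notation for a tripod. Its \emph{centre} is its unique vertex $v$ of degree
three. Deleting $v$ leaves three paths $L_1,L_2,L_3$, the \emph{legs}, where $L_i$ runs from a
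neighbour $v_i$ of $v$ to $b_i$ (possibly $v_i=b_i$). If $x\in V(L_i)$, then $x^-$ is the vertex
before $x$ on the path of the tripod from $v$ to $b_i$, and if $x\ne b_i$, then $x^+$ is the vertex
after it. We write $x^{++}$ for $(x^+)^+$. If $x$ is incident with an edge of $G$ that is not in the
tripod, then $x\ne b_i$, and so $x^+$ exists; we use this without further mention.

The first lemma is standard (compare~\cite[3.1 and 3.2]{Le}), but we include its proof.

\begin{lemma}\label{tripod}
Every minimum connector is a tripod. In time $O(n^2)$ one can find a minimum connector, or determine
that there is no connector.
\end{lemma}

\begin{proof}
Let $T$ be a minimum connector, and let $S$ be a tripod in $T$, with notation as above. By
minimality, $V(S)=V(T)$. Suppose that $xy\in E(T)\sm E(S)$, where $x$ is at least as far from $v$ in
$S$ as $y$ is. Then $x\in\{v_1,v_2,v_3\}$, since otherwise $T\sm x^-$ is a smaller connector. So we
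may assume that $x=v_1$ and $y=v_2$. Since $T\sm v$ is not a connector, $v_3$ is adjacent to neither
of $v_1,v_2$. But then $v_3,v_1^+,v_2^+$ form a tufting for the triangle $\{v,v_1,v_2\}$, a
contradiction. Hence $T=S$.

For the second statement, run a breadth-first search from each $b_i$. If $b_1,b_2,b_3$ are not in the
same component, there is no connector. Otherwise, choose a vertex such that the sum $s$ of its
distances to $b_1,b_2,b_3$ is minimum. The vertices of three shortest paths from it to $b_1,b_2,b_3$
induce a connector with at most $s+1$ vertices. This connector is minimum, because every tripod has
at least $s$ edges.
\end{proof}

From now on, $T$ is a minimum connector, with centre $v$ and legs $L_1,L_2,L_3$; so $T$ is an induced
tree. The set of neighbours in $T$ of a vertex $u$ is denoted by $N_T(u)$. Let $u\in V(G)\sm V(T)$ be
non-adjacent to $v$. We call $u$ \emph{minor} if it has neighbours in at most one leg, and
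\emph{major} otherwise. (Neighbours of $v$ are neither minor nor major.) A major vertex $u$ is
\begin{itemize}
\item a \emph{twin} if $N_T(u)=\{v_1,v_2,v_3\}$;
\item an \emph{$(i,j)$-link}, or just a \emph{link}, if $N_T(u)=\{v_i,v_i^+,v_j\}$, where $i\ne j$.
\end{itemize}

\begin{lemma}\label{major}
Every major vertex is a twin or a link. Moreover, if $u$ is an $(i,j)$-link, then every neighbour of
$u$ that is non-adjacent to $v$ has a neighbour in $L_i$.
\end{lemma}

\begin{proof}
Let $u$ be major. For each $i$, it has no neighbour in $L_i$ beyond the first two vertices, for
otherwise replacing $v_i,v_i^+$ by $u$ in $T$ gives a smaller connector. If $u$ has neighbours in all
three legs, then it is adjacent to no $v_i^+$, for otherwise replacing $v,v_i$ by $u$ gives a smaller
connector; and so $u$ is a twin.

Thus we may assume that $u$ has neighbours in $L_1$ and $L_2$, and none in $L_3$. If it has only one
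neighbour $x$ in $L_1$ and only one neighbour $y$ in $L_2$, then $u\dd x\dd T\dd y\dd u$ is an
induced cycle of length at most six, with tufting $x^+,v_3,y^+$, a contradiction. So we may assume
that $u$ is adjacent to both $v_1$ and $v_1^+$. Let $w$ be a neighbour of $u$ non-adjacent to $v$.
Then $w$ has a neighbour in $L_1$, since otherwise $w,v,v_1^{++}$ form a tufting for the triangle
$\{u,v_1,v_1^+\}$. In particular $w\ne v_2^+$, and so $u$ is a $(1,2)$-link. This proves both
statements.
\end{proof}

\begin{lemma}\label{twins}
If $u$ is a twin, then every neighbour of $u$ that is non-adjacent to $v$ is a twin.
\end{lemma}

\begin{proof}
Let $w$ be such a neighbour; then $w\notin V(T)$. If $w$ is minor, say with no neighbour in
$L_1\cup L_2$, then $v_1^+,w,v_2^+$ form a tufting for $v\dd v_1\dd u\dd v_2\dd v$. If $w$ is a link,
say a $(1,2)$-link, then $v_3,v_1^+,v_2^+$ form a tufting for the triangle $\{u,w,v_2\}$. Both are
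impossible, so $w$ is a twin by \ref{major}.
\end{proof}

\begin{lemma}\label{links}
There is a leg in which no link has a neighbour.
\end{lemma}

\begin{proof}
Each link has neighbours in exactly two legs. So if the statement is false, we may assume that there
is a link $u$ with neighbours in $L_1$ and $L_2$, and a link $w$ with neighbours in $L_1$ and $L_3$.
Suppose that $w$ is a $(3,1)$-link. Then replacing $v,v_3$ by $u,w$ in $T$ gives another minimum
connector. It contains a triangle, either $\{u,v_1,v_1^+\}$ or $\{u,v_2,v_2^+\}$, contrary to
\ref{tripod}. So $w$ is a $(1,3)$-link, and by symmetry $u$ is a $(1,2)$-link.

If $u,w$ are adjacent, then $v_2,v_3,v_1^{++}$ form a tufting for the triangle $\{u,w,v_1^+\}$. If
not, then $v_2^+,v_1^{++},v_3^+$ form a tufting for the induced cycle
$v\dd v_2\dd u\dd v_1^+\dd w\dd v_3\dd v$, which has length six. In both cases we have a
contradiction.
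\end{proof}

\section{Finding a doily or deleting a vertex}\label{sec:bridges}

In this section we prove \ref{step}, keeping the notation of Section~\ref{sec:connectors}. A
\emph{bridge} for $T$ is a path of $G$ with its ends in two different legs, all of whose internal
vertices are minor. We show that a bridge yields a doily, and that in the absence of a bridge some
vertex can be deleted.

\begin{lemma}\label{bridge}
Given a shortest bridge for $T$, one can find a doily of $G$ in time $O(n^2)$.
\end{lemma}

\begin{proof}
Let the bridge be $x\dd p_1\cc p_k\dd y$, where $x\in V(L_1)$ and $y\in V(L_2)$ say. Since $T$ is
induced and $p_1,\ldots,p_k$ are minor, we have $k\ge 2$, $N_T(p_1)\subseteq V(L_1)$ and
$N_T(p_k)\subseteq V(L_2)$. Since there is no shorter bridge between any two legs, the path
$p_1\cc p_k$ is induced, and its internal vertices have no neighbours in $T$. We may choose $x$ and
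$y$ to be the neighbours of $p_1$ and $p_k$ respectively that are closest to $v$ in $T$. Then
$$C=v\dd T\dd x\dd p_1\cc p_k\dd y\dd T\dd v$$
is an induced cycle, and $v_3$ is a tuft for it at $v$.

Let $x'$ be the neighbour of $p_1$ in $L_1$ that is farthest from $v$ in $T$. Then $x'\ne x^+$, since
otherwise $p_2,x^-,x^{++}$ form a tufting for the triangle $\{p_1,x,x^+\}$. If $x'=x$, then $x^+$ is
a tuft for $C$ at $x$; and if $x'\ne x$, then $x'$ is a tuft for $C$ at $p_1$. In the same way we
find in $L_2$ a tuft for $C$ at $y$ or at $p_k$. The three tufts lie in different legs, so they are
pairwise non-adjacent, and with $C$ they form a doily.
\end{proof}

\begin{lemma}\label{delete}
Suppose that there is no bridge for $T$, and let $H$ be an $F$-cycle. Then $V(T)\sm F\ne\emptyset$;
and if $z\in V(T)\sm F$ is as close to $v$ in $T$ as possible, then $z\notin V(H)$.
\end{lemma}

\begin{proof}
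If $v\notin V(H)$, then $v\notin F$, so $z=v$ and the result holds. We assume therefore that
$v\in V(H)$. Since there is no small doily, $H$ has length at least seven. Let $Q$ be the path
obtained from $H$ by deleting $v$ and its two neighbours in $H$. No vertex of $Q$ is adjacent to $v$.

Let $J$ be the subgraph of $G$ induced on the vertices of the legs and the minor vertices, and for
$i=1,2,3$ let $D_i$ be the component of $J$ that contains $L_i$. Then $D_1,D_2,D_3$ are distinct,
because a shortest path of $J$ between two different legs would be a bridge. Note that
$a_i\in V(D_i)$ unless $a_i=v$.

\medskip
\noindent(1) {\em Every vertex of $Q$ belongs to $J$ or is a link.}
\medskip

\noindent If not, then by \ref{major} some vertex of $Q$ is a twin, and so by \ref{twins} they all
are. Since $a_1,a_2,a_3\in V(T)$, they are then the three vertices of $H$ that are not in $Q$. Hence
$v=a_i$ for some $i$, and so $v_i=b_i$. But $v_i$ is adjacent both to $v$ and to a twin, while $b_i$
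has degree one. This proves~(1).

\medskip
\noindent(2) {\em Every neighbour in $J$ of an $(i,j)$-link belongs to $V(D_i)\cup\{v_j\}$.}
\medskip

\noindent Its neighbours in $T$ are $v_i,v_i^+,v_j$, and each of its minor neighbours has a neighbour
in $L_i$, by \ref{major}. This proves~(2).

\medskip
\noindent(3) {\em $v\in\{a_1,a_2,a_3\}$.}
\medskip

\noindent Suppose not. By \ref{links} we may assume that no link has a neighbour in $L_3$; and then
by (2), no link has a neighbour in $D_3$. The path of $H\sm v$ from $a_3$ to $a_1$ has its interior
in $Q$, so by (1) it consists of links and vertices of $J$. It starts in $D_3$, and therefore never
leaves $D_3$. This is impossible since $a_1\in V(D_1)$, and proves~(3).

\medskip
By (3) we may assume that $v=a_3$. Then $b_3$ is the only vertex of $L_3$, so no link has a neighbour
in $L_3$, and every link is adjacent to both $v_1$ and $v_2$. Let $P$ be the path of $H\sm v$ from
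$a_1$ to $a_2$. By (1) it consists of links and vertices of $J$; and since $D_1\ne D_2$, it contains
a link $u$. Now $v\dd v_1\dd u\dd v_2\dd v$ is a cycle of length four, so one of $v_1,v_2$ is not in
$H$. That vertex has degree at least two and is not in $H$, and so it is not in $F$. Hence
$V(T)\sm F\ne\emptyset$, and $z\in\{v_1,v_2\}$; say $z=v_1$.

Suppose that $v_1\in V(H)$. Then $v_2\notin V(H)$; and $v_1\notin V(P)$, because $v_1$ is in neither
$F$ nor $Q$. So $P$ contains neither of $v_1,v_2$. No two links in $P$ are adjacent, since with $v_1$
they would form a triangle in $H$. Consequently, for each link in $P$, its two neighbours in $P$
belong to $J$, and by (2) they belong to the same component of $J$. It follows that all vertices of
$P$ other than links belong to one component of $J$. But $a_1\in V(D_1)$ and $a_2\in V(D_2)$, a
contradiction. This proves \ref{delete}.
\end{proof}

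\noindent{\bf Proof of \ref{step}.\ \ }The subroutine is as follows.
\begin{itemize}
\item Find a minimum connector $T$, using \ref{tripod}. If there is no connector, report that there
is no $F$-cycle. (An $F$-cycle together with $b_1,b_2,b_3$ would be a connector.)
\item Otherwise, list the minor vertices. Look for a shortest bridge by three breadth-first searches,
the $i$th starting from the set $V(L_i)$ and passing only through minor vertices until it reaches
another leg. If there is a bridge, output the doily given by \ref{bridge}.
\item If there is no bridge and $V(T)=F$, report that there is no $F$-cycle. If there is no bridge
and $V(T)\ne F$, output a vertex $z\in V(T)\sm F$ as close as possible in $T$ to the centre of $T$.
\end{itemize}
Each of these steps takes time $O(n^2)$, and the answers given in the last one are correct by
\ref{delete}. This proves \ref{step}, and so completes the proof of \ref{main}.\hfill$\Box$

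\end{document}
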